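\documentclass[aps,prl,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\vspace{.4cm}\noindent{\it #1:}\ }
\newcommand{\claim}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{Short-time criteria for the BGS-conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Recently, P. Bourgade and J. Huang showed that the local statistics of random matrices are characterized by their loop equations. Periodic-orbit theory, for its part, produces series for short times, and reaches past the Heisenberg time only through further assumptions on long orbits.

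In this note, we prove that no long-time input is needed for a system weakly perturbed in many directions. Either of two short-time conditions forces all local level statistics to be those of the GOE, GUE or GSE. The first involves orbits up to just over half the Heisenberg time. The second involves an arbitrarily small fraction of that time, and only the leading order and its first correction. The conditions themselves are not proven here for any given surface.
\end{abstract}

\maketitle

\head{Introduction}
The levels of generic classically chaotic systems are observed to fluctuate like eigenvalues of random matrices. That they always do is the conjecture of Bohigas, Giannoni and Schmit (BGS) \cite{BGS,Haake}. With $\tau\ge0$ the time in units of the Heisenberg time $T_H$, the predicted form factors in the presence of time reversal invariance are
\begin{equation}\label{K}
K_{\rm orth}(\tau)=\begin{cases}2\tau-\tau\ln(1+2\tau),&\tau\le1,\\[1mm] 2-\tau\ln\frac{2\tau+1}{2\tau-1},&\tau>1,\end{cases}
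\qquad
K_{\rm sympl}(\tau)=\begin{cases}\frac\tau2-\frac\tau4\ln|1-\tau|,&\tau\le2,\\[1mm] 1,&\tau>2.\end{cases}
\end{equation}

Semiclassically, $K$ is a double sum over periodic orbits. Berry obtained the term $2\tau$ from the diagonal pairs \cite{Berry}, and Sieber and Richter obtained $-2\tau^2$ from pairs differing in one crossing \cite{SR}. Heusler attempted all orders for geodesic flow in constant negative curvature, while noting that some geometries were missing \cite{Heusler}. The complete series was found in \cite{MHBHA}. It converges for $\tau<1/2$, and Heusler suggested that unitarity should determine the rest of $K$ from that interval.

The derivation eventually given for $\tau>1$ needs more \cite{long,review}. It applies the orbit expansion to a ratio of four spectral determinants, to all orders and without restriction on the periods. The oscillatory terms are then supplied by the Riemann-Siegel lookalike \cite{BK}. These steps are heuristic. The rigorous results known to us for chaotic surfaces concern the leading term \cite{rigorous}.

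There is also a real obstruction to extrapolating from short times. For any bandwidth, some point process on a lattice has the same band-limited correlation functions, of all orders, as the GUE \cite{LR}.

We show that this obstruction disappears when the response of the system to external parameters is included. Theorem 1 is a rigorous form of Heusler's suggestion: parametric correlations of at most four traces, at times up to $1/2+2\epsilon$, determine everything. Theorem 2 admits matrix elements as data, and then two orders in small $\tau$ suffice. Both yield (\ref{K}) for all $\tau$, together with all higher correlation functions and the spacing distribution. Neither uses the Riemann-Siegel lookalike, and the second needs no sum over orbit families of higher order.

The idea of deducing universality from parametric level motion goes back to Pechukas and Yukawa \cite{PY}. Our last step is the theorem of Bourgade and Huang \cite{BH}. Guionnet, Huang and Wang have combined that theorem with positivity in a mesoscopic window for polynomials of Wigner matrices \cite{GHW}, and Theorem 2 uses positivity in the same spirit. We also borrow the Virasoro algebra of loop equations \cite{MM}, a gap argument of Beurling type \cite{Koosis}, and the sum of squares behind the Welch bound \cite{Welch}.

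\head{The model}
Our guiding example is a closed surface of curvature $-1$ and area $A$. By Weyl's law, $H^0=-(A/4\pi)\Delta$ has unit mean level spacing. Near the $N$-th level the wave number is $\kappa=(4\pi N/A)^{1/2}$, and the time $\tau$ corresponds to geodesics of length $\tau A\kappa$.

We perturb by potentials $V_k=(A\kappa)^{1/2}u_k$. The $u_k$ are fixed smooth functions of zero mean, whose correlation functions along the geodesic flow have time integrals $\delta_{kl}$. Matrix elements between nearby levels are then expected to have unit variance \cite{FP}. Such potentials are negligible beside the kinetic energy $\kappa^2$, so the classical dynamics remains the geodesic flow.

The theorems use only the following structure. For each $N$, let
\begin{equation}\label{H}
H=H^0-E_0+\sum_{k=1}^{d}s_kV_k .
\end{equation}
The operators are self-adjoint and real, complex or quaternionic, for $\beta=1,2,4$ respectively. We put $c=2/\beta$. For $\beta=4$, Kramers doublets count once and $\Tr$ is half the complex trace. The $V_k$ are bounded, and $H^0$ has discrete spectrum with polynomially bounded counting function. These operators may be random.

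The energy $E_0$ is uniform on an interval of length $W_N\to\infty$. The $s_k$ are centered Gaussians of variance $\sigma_N^2\to\infty$. These variables are independent of each other and of the operators. The numbers $d=d_N$, $W_N$ and $\sigma_N$ may grow arbitrarily slowly. We write $\E$ for the ensemble mean and $\av_k$ for $d^{-1}\sum_k$.

Let $x_i$ be the levels of $H$, and $\mu_N=\sum_i\delta_{x_i}$. Throughout we assume a weak local Weyl law: there are $q>0$ and $0<\delta\le1$ such that, for all $p,L\ge1$,
\begin{equation}\tag{W}
\sup_N\E\,\mu_N([-L,L])^p\le C_pL^{pq},\qquad
\limsup_{N\to\infty}\E\,\big|\mu_N([0,L])-L\big|\le CL^{1-\delta}.
\end{equation}
Only bounds at small $\tau$ are needed for (W), since intervals have band-limited majorants and minorants.

Let $\cS$ be the Schwartz space and $\hat g(\tau)=\int g(x)e^{-2\pi i\tau x}dx$. Let $\cS_\theta$ consist of those $g$ with $\hat g\in C_c^\infty(-\theta,\theta)$. For such $g$, the operator $g(H)$ involves only times below $\theta T_H$. We fix an even real $\chi\in\cS_1$ with $\chi(0)=1$, and write
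\[
\chi_L(x)=\chi(x/L),\qquad \jb x=(1+x^2)^{1/2},\qquad h[x,y]=\frac{h(x)-h(y)}{x-y},\qquad h[x,x]=h'(x).
\]

The level currents are $J_k(h)=\Tr V_kh(H)=\sum_ih(x_i)(V_k)_{ii}$. Up to sign, they are the derivatives $\partial_k=\partial/\partial s_k$ of the smoothed counting function, so the trace formula expresses them through periodic orbits. Perturbation theory gives $\partial_k\mu_N(h)=J_k(h')$. We shall need
\begin{align}
\Gamma(g,h)&=\av_kJ_k(g)J_k(h),\\
D(h)&=\av_k\partial_kJ_k(h)=\sum_{i,j}h[x_i,x_j]\,\av_k|(V_k)_{ij}|^2,\label{D}\\
B_L(h)&=\sum_{i,j}h[x_i,x_j]\chi_L(x_i)\chi_L(x_j)+(c-1)\sum_ih'(x_i).
\end{align}

Finally, let Sine$_\beta$ denote the bulk limit of the GOE, GUE or GSE at unit density. We quote one result on it, Theorem 1.5 of \cite{BH}, rescaled from density $1/\pi$. Let $m(z)$ be a random Nevanlinna function whose representing measure is a point configuration, and let $m(z)$ have finite moments of all orders for non-real $z$. Suppose that for all $p\ge0$ and all non-real $z,w_1,\dots,w_p$,
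\begin{equation}\label{loop}
\E\Big[\big(m(z)^2+\pi^2+(c-1)m'(z)\big)\prod_jm(w_j)+c\sum_j\partial_{w_j}m[z,w_j]\prod_{l\ne j}m(w_l)\Big]=0 .
\end{equation}
Then the poles of $m$ form the Sine$_\beta$ process.

\head{Short-time conditions}
The first criterion concerns the levels alone.

\claim{Theorem 1}{\it Assume {\rm(W)} and the velocity bound
\begin{equation}\tag{V}
\sup_N\E\sum_{|x_i|\le L}\av_k(V_k)_{ii}^2\le CL^q\qquad(L\ge1).
\end{equation}
Suppose that for some $\epsilon>0$, and all real $h\in\cS_\epsilon$ and $g\in\cS_{1/2+\epsilon}$,
\begin{gather}
\lim_{L\to\infty}\limsup_{N\to\infty}\E\,|D(h)-B_L(h)|^2=0,\tag{I}\\
\lim_{N\to\infty}\E\,|\Gamma(g,h)-c\,\mu_N(gh)|^2=0.\tag{II}
\end{gather}
Then $\mu_N$ converges to {\rm Sine}$_\beta$ in law, with all correlation functions.}

\medskip
The mean squares in (I) and (II) are parametric correlations of at most four traces. In each of them the positive times add up to less than $1/2+2\epsilon$, and so do the moduli of the negative times.

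For the second criterion, fix a nonnegative $f\in\cS_1$ with
\begin{equation}\label{f}
f(v)^2\ge|\chi(v-u)|\quad\text{for all $v$ and all }|u|\le2 .
\end{equation}
A sum of translates of one nonnegative function in $\cS_1$, with rapidly decreasing coefficients, will do. Note that $f\ge1$ on $[-2,2]$. With $\mathsf f=f(H/n)$, define
\begin{equation}\label{Wn}
\cW_n=\av_{k,l}\big(\Tr\mathsf fV_k\mathsf fV_l\big)^2-2c\,\av_k\Tr\mathsf f^2V_k\mathsf f^2V_k+c\big[(\Tr\mathsf f^2)^2+(c-1)\Tr\mathsf f^4\big].
\end{equation}
We also need a susceptibility operator,
\begin{equation}
R=\av_k\int\hat r_n(\tau)\,e^{2\pi i\tau H}V_ke^{-2\pi i\tau H}V_k\,d\tau,\qquad r_n(y)=\frac{1-\chi_n(y)}{y}.
\end{equation}
The function $\hat r_n$ is bounded and supported in $[-1/n,1/n]$. Every propagator in $\mathsf f$ and $R$ therefore runs for a time at most $T_H/n$.

\claim{Theorem 2}{\it Assume {\rm(W)} and
\begin{equation}\tag{III}
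\eta_n:=\limsup_{N\to\infty}\frac1n\,\E\big[\cW_n+\Tr\mathsf fR\,\mathsf fR^\dagger\big]\longrightarrow0\qquad(n\to\infty).
\end{equation}
Then $\mu_N$ converges to {\rm Sine}$_\beta$ in law, with all correlation functions.}

\medskip
The three terms of (\ref{Wn}) are of order $n^2$. Condition (III) asks that they cancel at orders $n^2$ and $n$. With $\tau\sim1/n$, this is the depth of the diagonal and Sieber-Richter terms. The natural size of the term with $R$ is $n$, so only its leading order matters. No value of the form factor is assumed.

To see the meaning of $\cW_n$, list the real coordinates $v^k_\alpha$ of $V_k$ in an eigenbasis of $H$. They are the $(V_k)_{ii}$, and $\sqrt2$ times the $\beta$ real components of $(V_k)_{ij}$ for $i<j$. If $\alpha$ belongs to the pair $(i,j)$, put $f_\alpha=f(x_i/n)f(x_j/n)$. Then
\[
\Tr\mathsf fV_k\mathsf fV_l=\sum_\alpha f_\alpha v^k_\alpha v^l_\alpha,\qquad
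c\sum_\alpha f_\alpha^2=(\Tr\mathsf f^2)^2+(c-1)\Tr\mathsf f^4 .
\]
Expanding the square now shows that
\begin{equation}\label{squares}
\cW_n=\sum_{\alpha,\alpha'}f_\alpha f_{\alpha'}\cE_{\alpha\alpha'}^2,\qquad
\cE_{\alpha\alpha'}=\av_kv^k_\alpha v^k_{\alpha'}-c\,\delta_{\alpha\alpha'} .
\end{equation}

All these conditions agree with the random-matrix prediction for parametric correlations \cite{SA}. There the levels form Sine$_\beta$, and the $v^k_\alpha$ are independent centered Gaussians of variance $c$. Given the levels, the terms of each average over $k$ are independent. Their means in $\Gamma(g,h)$ and $D(h)$ are $c\sum_ig(x_i)h(x_i)$ and $\lim_LB_L(h)$. So (I) and (II) hold up to $O(1/d)$, and (\ref{squares}) gives $\E\cW_n=O(n^4/d)$. The fluctuations of $R$ contribute $O(n/d)$ to $\E\Tr\mathsf fR\mathsf fR^\dagger$. Its conditional mean is diagonal with entries $\sum_jr_n(x_i-x_j)$, and contributes $o(n)$ by (\ref{nu}) below.

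It is thus enough that these short-time correlations take their random-matrix values for each fixed $d$. One then lets $d_N$ grow slowly and absorbs any remaining parameters in $H^0$. This diagonal choice is possible because the proofs need only countable dense sets of test functions.

\head{Loop equations from low frequencies}
By (W), the sequence $\mu_N$ is tight. We pass to a subsequence converging in law to a point process $\mu$, and must identify $\mu$. A shift by $a$ changes the law of $\mu_N$ by $O(|a|/W_N)$ in total variation, so $\mu$ is stationary. The first bound in (W) controls tails and gives uniform integrability. Hence multiple sums $\sum\Phi(x_{i_1},\dots,x_{i_j})$, with $\Phi$ continuous and rapidly decreasing, converge jointly with all moments.

Let $\nu(x)=\int_0^x(d\mu-dy)$. Its $L^1$ norm is $O(\jb x^{1-\delta})$ by (W), and all its $L^p$ norms are $O(\jb x)$ by stationarity. Interpolation gives
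\begin{equation}\label{nu}
\|\nu(x)\|_p\le C_p\jb x^{1-\delta/(2p-1)} .
\end{equation}
So $Y=1+\int|\nu(x)|\jb x^{-2}dx$ has all moments, and $\mu(\jb x^{-2})\le CY$.

Suppose that $\jb y|g(y)|+\jb y^2\big(|g'(y)|+|g(y)+g(-y)|\big)\le M$. Since $\chi$ is even and $|\chi_L'(y)|\le C/\jb y$ for $L\ge1$, the quantity
\begin{equation}\label{pv}
\mu(g\chi_L)=\int g\chi_L\,dy-\int(g\chi_L)'\nu\,dy
\end{equation}
is bounded by $CMY$ and converges as $L\to\infty$. We use this twice.

First take $g=h_z$, where $h_z(y)=1/(y-z)$. Then $m_L(z)=\mu(h_z\chi_L)$ converges, locally uniformly off the real axis, to
\begin{equation}\label{m}
m(z)=i\pi\operatorname{sgn}\operatorname{Im}z+\int\frac{\nu(y)\,dy}{(y-z)^2}.
\end{equation}
This function has all moments. It is a Nevanlinna function with representing measure $\mu$, as one sees by subtracting $\operatorname{Re}m_L(i)$ before taking the limit.

Second, put $\|h\|=\sup_x\jb x^5(|h|+|h'|)$ and write
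\[
h[x,y]=h[x,y]\chi(x-y)+\big(h(x)-h(y)\big)r_1(x-y).
\]
The first term is at most $C\|h\|\jb x^{-2}\jb y^{-2}$. For the second, apply (\ref{pv}) to $g=r_1(x-\cdot)$, for which $M\le C\jb x^3$. It follows that, on the limit process,
\begin{equation}\label{Bbound}
|B_L(h)|\le C\|h\|Y^2,\qquad B_L(h)\to B(h)\ \text{ almost surely and in every }L^p .
\end{equation}

Let $\cP$ be the algebra spanned by constants and multiple sums with Schwartz kernels $\Phi$. For $h\in\cS$, it contains $B_L(h)$ and is preserved by $\nabla_h=\sum_ih(x_i)\,\partial/\partial x_i$. Let $\cM$ be the set of $h\in\cS$ for which
\begin{equation}\label{stein}
\E\big[B(h)F+c\,\nabla_hF\big]=0\qquad\text{for all }F\in\cP .
\end{equation}
By (\ref{Bbound}), $\cM$ is a closed subspace of $\cS$. By density, it suffices to check (\ref{stein}) for products $F=\prod_j\mu(\phi_j)$ with real $\phi_j\in C_c^\infty$.

\claim{Proposition}{\it If $\cM$ contains $\cS_\epsilon$ for some $\epsilon>0$, then $\mu$ is {\rm Sine}$_\beta$.}

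\medskip
We first show that $\cM$ is closed under the bracket $\{g,h\}=gh'-hg'$. Direct differentiation gives
\[
\big(g(x)\partial_x+g(y)\partial_y\big)h[x,y]=(gh')[x,y]-g[x,y]\,h[x,y].
\]
The product term cancels on antisymmetrizing, so that
\[
\nabla_gB_L(h)-\nabla_hB_L(g)=B_L(\{g,h\})+2\sum_{i,j}\big(g(x_i)h[x_i,x_j]-h(x_i)g[x_i,x_j]\big)\chi_L'(x_i)\chi_L(x_j).
\]
Here $|h[x,y]|+|g[x,y]|\le C\jb x/\jb y$ and $|\chi_L'|\le C/L$. By stationarity, the last sum is $O(L^{-1}\ln L)$ in every $L^p$.

Now let $g,h\in\cM$. Apply (\ref{stein}) for $g$ to the element $B_L(h)F+c\nabla_hF$ of $\cP$, and subtract the same equation with $g$ and $h$ exchanged. As $L\to\infty$, the terms $B(g)B(h)F$, $B(g)\nabla_hF$ and $B(h)\nabla_gF$ cancel. Since $[\nabla_g,\nabla_h]=\nabla_{\{g,h\}}$, what remains is $c$ times (\ref{stein}) for $\{g,h\}$.

Next we widen the band. The space $\cS_\epsilon$ is preserved by multiplication with $x$, and
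\begin{equation}
\{g,xh\}-\{xg,h\}=2gh .
\end{equation}
So $\cM$ contains all products of two elements of $\cS_\epsilon$. Let $|\tau_0|<\epsilon$, and let $\hat\phi$ be smooth and supported close enough to $2\tau_0$. Then $\phi$ is the limit in $\cS$ of the products $(\phi e^{-2\pi i\tau_0x})(\chi_Le^{2\pi i\tau_0x})$, whose factors lie in $\cS_\epsilon$ for large $L$. A partition of unity gives $\cS_{2\epsilon}\subset\cM$. Iterating and taking the closure, we obtain $\cM=\cS$.

It remains to reach the slowly decaying functions $h_z$. By continuity in the norm $\|\cdot\|$, Eq.~(\ref{stein}) holds for $h=\partial_z^5h_z$. Moreover, $B_L(h_z)=-m_L(z)^2-(c-1)m'(z)$. Hence the analytic function
\[
\Lambda(z)=\E\big[\big(m(z)^2+\pi^2+(c-1)m'(z)\big)F-c\,\nabla_{h_z}F\big]
\]
has vanishing fifth derivative, and is a polynomial in each half plane. By (\ref{m}) and dominated convergence, it tends to zero as $z\to\pm i\infty$. Thus $\Lambda=0$.

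Take $F=\prod_jm_L(w_j)$ and let $L\to\infty$. Since $\nabla_{h_z}m_L(w)\to-\partial_wm[z,w]$ in every $L^p$, we arrive at (\ref{loop}). The Proposition follows from \cite{BH}.

In both theorems, (\ref{stein}) will come from integration by parts in the parameters. Let $h$ be real, $F=\prod_j\mu_N(\phi_j)$, and let $F_j$ be the same product without its $j$-th factor. For fixed operators and $E_0$, the traces and their derivatives grow at most polynomially in $s$. The Gaussian mean of $\partial_k(FJ_k(h))$ therefore equals that of $\sigma_N^{-2}s_kFJ_k(h)$. Averaging over $k$ and using the Cauchy-Schwarz and H\"older inequalities, we get
\begin{equation}\label{ibp}
\Big|\E\Big[FD(h)+\sum_jF_j\,\Gamma(\phi_j',h)\Big]\Big|\le\frac{C\,\|F\|_4}{\sigma_N}\,\big(\E\,\Gamma(h,h)\big)^{1/2}.
\end{equation}
The estimates below show that all terms are integrable for large $N$. Since $\nabla_hF=\sum_jF_j\,\mu_N(\phi_j'h)$, our task is to replace $D(h)$ by $B(h)$, and $\Gamma(\phi',h)$ by $c\,\mu_N(\phi'h)$.

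\head{Orbits up to half the Heisenberg time}
We now prove Theorem 1. Fix a real $h\in\cS_\epsilon$. By (II) with $g=h$, the variable $\Gamma(h,h)$ is bounded in $L^2$ for large $N$, so the right side of (\ref{ibp}) tends to zero. By (I) and (\ref{Bbound}), $\E\,FD(h)\to\E\,FB(h)$.

The difficulty is that $\phi_j'$ is not band-limited, so (II) does not apply to it. Consider the signed measure
\[
\rho_N=\sum_i\big[\av_k(V_k)_{ii}J_k(h)-c\,h(x_i)\big]\delta_{x_i},\qquad\text{for which}\quad\rho_N(g)=\Gamma(g,h)-c\,\mu_N(gh).
\]
With $I=[-L,L]$, the Cauchy-Schwarz inequality gives
\[
|\rho_N|(I)\le\Gamma(h,h)^{1/2}\,\mu_N(I)^{1/2}\Big(\sum_{x_i\in I}\av_k(V_k)_{ii}^2\Big)^{1/2}+C\mu_N(I).
\]
By (W), (V) and H\"older's inequality with exponents $4$, $20$ and $2$, this is $O(L^q)$ in $L^{5/4}$.

Along a further subsequence, $\mu_N$ and the positive and negative parts of $\rho_N$ therefore converge jointly in law. The limit $\rho$ has polynomial growth almost surely. It is carried by the points of $\mu$, because a compact set free of points of $\mu$ is eventually free of points of $\mu_N$ in an almost surely convergent coupling. By (II) and separability, almost surely
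\begin{equation}\label{gap}
\rho(g)=0\qquad\text{for all }g\in\cS_{1/2+\epsilon}.
\end{equation}

We claim that this forces $\rho=0$. The reason is that a sequence of unit density cannot carry a measure with so wide a spectral gap. To prove it, we construct an admissible $g$ that vanishes at all points of $\mu$ but one.

By (W), the probability that $|\nu(x)|>|x|^{1-\delta/2}$ is $O(|x|^{-\delta/2})$. This is summable along $x=\pm j^{4/\delta}$. The Borel-Cantelli lemma and the monotonicity of $\nu(x)+x$ give, almost surely, $|\nu(x)|\le C\jb x^\gamma$ with $\gamma=1-\delta/4$. For $z=x+iy$ with $y\ge1$, Eq.~(\ref{m}) then yields
\[
|m(z)-i\pi|\le C|z|^\gamma/y .
\]

Let $Z$ be an entire function with $Z'/Z=-m$. Its zeros are the points of $\mu$, with their multiplicities. Integrating along the path $i\to i|z|\to x+i|z|\to z$, we find for any $\gamma'\in(\gamma,1)$ that
\begin{equation}\label{Z}
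|Z(z)|\le C\exp\big(\pi|y|+C|z|^{\gamma'}\big).
\end{equation}
The bound extends to all $z$, because $|Z|$ is even in $y$ and increases with $|y|$.

Choose $\gamma''\in(\gamma',1)$. The Fourier transform $\omega$ of a nonnegative Gevrey bump function on $[-\epsilon/2,\epsilon/2]$, of order less than $1/\gamma''$, satisfies $\omega(0)\ne0$ and $|\omega(z)|\le C\exp(\pi\epsilon|y|-|z|^{\gamma''})$ \cite{Hor}. For a point $x_0$ of $\mu$ with multiplicity $j$, set
\[
g(z)=\frac{Z(z)\,\omega(z-x_0)}{(z-x_0)^j}.
\]
By (\ref{Z}), this entire function is $O(\jb{|z|}^{-p}e^{\pi(1+\epsilon)|y|})$ for every $p$. The Paley-Wiener theorem puts it in $\cS_{1/2+\epsilon}$. It vanishes at every point of $\mu$ except $x_0$, so (\ref{gap}) gives $\rho(\{x_0\})=0$. Hence $\rho=0$.

Thus $\rho_N(\phi_j')\to0$ in probability. Being bounded in $L^{5/4}$, it also satisfies $\E\,F_j\rho_N(\phi_j')\to0$. The limit of (\ref{ibp}) is then (\ref{stein}), so $\cS_\epsilon\subset\cM$. The Proposition identifies every limit point $\mu$ as Sine$_\beta$, and Theorem 1 is proven.

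\head{Two orders at small times}
We turn to Theorem 2. Let $h$ and the $\phi_j$ be real, smooth and supported in $[-\ell,\ell]$, and let $n\ge\ell$. We translate all of them by an independent random $a$, uniform in $[-n,n]$, and apply (\ref{ibp}) with $a$ included in the mean. For fixed $n$, the spectrum seen from $a$ has the same limit $\mu$.

The translated functions are supported in $I_a=a+[-\ell,\ell]\subset[-2n,2n]$, where $f(x/n)\ge1$. Any given level lies in $I_a$ with probability at most $\ell/n$ over $a$. Put
\[
b_{ij}=\av_k|(V_k)_{ij}|^2-1-(c-1)\delta_{ij}.
\]
In the notation of (\ref{squares}), $b_{ii}=\cE_{ii,ii}$. For $i\ne j$, $b_{ij}$ is half the sum of $\cE_{\alpha\alpha}$ over the $\beta$ coordinates of the pair $(i,j)$. Consider
\[
S_1=\sum_{x_i,x_j\in I_a}\cE_{ii,jj}^2,\qquad
S_2=\sum_{x_i\in I_a}\sum_j|\chi_n(x_i-x_j)|\,b_{ij}^2,\qquad
S_3=\sum_{x_i\in I_a}R_{ii}^2 .
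\]

For $x_i\in I_a$, Eq.~(\ref{f}) gives $|\chi_n(x_i-x_j)|\le f(x_i/n)^2f(x_j/n)^2$. All terms of (\ref{squares}) are nonnegative, and so are those of
\[
\Tr\mathsf fR\mathsf fR^\dagger=\sum_{i,j}f(x_i/n)f(x_j/n)|R_{ij}|^2 .
\]
Averaging over $a$ therefore yields
\begin{equation}\label{S}
\limsup_{N\to\infty}\E\,(S_1+S_2+S_3)\le C\eta_n .
\end{equation}
This is the step at which short times control the scale of the level spacing.

The first replacement follows at once. For $\phi$ equal to $h$ or to one of the $\phi_j'$,
\begin{equation}\label{err1}
|\Gamma(\phi,h)-c\,\mu_N(\phi h)|=\Big|\sum_{i,j}\phi(x_i)h(x_j)\cE_{ii,jj}\Big|\le C\mu_N(I_a)\,S_1^{1/2}.
\end{equation}
In particular $\E\,\Gamma(h,h)$ stays bounded, and the right side of (\ref{ibp}) tends to zero.

For the second replacement, split the kernel in (\ref{D}) as
\[
h[x,y]=h[x,y]\chi_n(x-y)+\big(h(x)-h(y)\big)r_n(x-y).
\]
Since $r_n$ is odd and $R_{ii}=\sum_jr_n(x_i-x_j)\av_k|(V_k)_{ij}|^2$, we obtain
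\[
D(h)=\tilde B_n(h)+\sum_{i,j}h[x_i,x_j]\chi_n(x_i-x_j)\,b_{ij}+2\sum_ih(x_i)R_{ii}.
\]
Here $\tilde B_n$ is $B_n$ with the cutoff $\chi_n(x_i-x_j)$ in place of $\chi_n(x_i)\chi_n(x_j)$. The kernel $h[x_i,x_j]$ vanishes unless one of the two levels lies in $I_a$. Hence
\begin{equation}\label{err2}
|D(h)-\tilde B_n(h)|\le\Big(2S_2\sum_{i,j}h[x_i,x_j]^2|\chi_n(x_i-x_j)|\Big)^{1/2}+C\big(\mu_N(I_a)\,S_3\big)^{1/2}.
\end{equation}

As $N\to\infty$, the moments of the factors multiplying $S_1,S_2,S_3$ converge to those of the corresponding sums over $\mu$, with $a=0$. These are bounded uniformly in $n$, since $h[x,y]^2\le C\jb x^{-2}\jb y^{-2}$. Inserting (\ref{S})--(\ref{err2}) in (\ref{ibp}), we find for the limit process
\begin{equation}
\big|\E\big[\tilde B_n(h)F+c\,\nabla_hF\big]\big|\le C\eta_n^{1/2},
\end{equation}
with $C$ independent of $n$.

For $|x|\le\ell$, the two cutoffs $\chi_n(x-y)$ and $\chi_n(x)\chi_n(y)$ differ by $O(n^{-1}\jb{y/n}^{-2})$, while $|h[x,y]|\le C/\jb y$. So $\tilde B_n(h)-B_n(h)$ is $O(n^{-1}\ln n)$ in every $L^p$. Letting $n\to\infty$ and using (III), we obtain (\ref{stein}) for all $h\in C_c^\infty$. As $\cM$ is closed, $\cM=\cS$, and the Proposition proves Theorem 2.

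Under either theorem the moments converge along with the law. For $\beta=1$ and every real $\phi\in\cS$, we finally have
\begin{equation}
\lim_{N\to\infty}\operatorname{Var}\,\Tr\phi(H)=\int_{-\infty}^{\infty}K_{\rm orth}(|\tau|)\,|\hat\phi(\tau)|^2\,d\tau ,
\end{equation}
with no restriction on the support of $\hat\phi$. This contains the whole series proposed in \cite{Heusler}, its continuation over $1/2\le\tau\le1$, and the branch beyond the Heisenberg time. For $\beta=4$ the same holds with $K_{\rm sympl}$, including its logarithmic singularity.

\head{Conclusions}
For the ensembles (\ref{H}), the long-time part of the BGS-conjecture is a consequence of its short-time part. Given the weak Weyl law, any failure of universality must already be visible at times $T_H/n$ for all large $n$, within the first two orders. The assumptions on long orbits made in \cite{long} are replaced by a proof, and all correlation functions come out together.

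We have not proven the conjecture. Conditions (W), (V), (I), (II) and (III) remain hypotheses for geodesic flow. Even the times $T_H/n$ lie far beyond the range in which orbit sums on a fixed surface are under rigorous control. At the heuristic level, the term $\E\,D(h)^2$ in (I) is a derivative of the parametric form factor, whose small-$\tau$ series is known to agree with random-matrix theory \cite{KS}. We have not evaluated the remaining terms from orbits. Doing so for (III), which takes only two orders, seems the most direct next step.

Our results also need a weak average over the parameters, and say nothing about one unperturbed surface. Nor do we claim that the bandwidth $1/2$ in Theorem 1 is optimal. On the other hand, neither proof uses constant curvature or two dimensions, so both criteria apply to any system of the form (\ref{H}).

\end{document}
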